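\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{twoset}{Two-Set Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pid}{\mathfrak{p}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Scarcity of cycles without unit equations]{Scarcity of cycles for rational functions without unit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canci and Vishkautsan bounded the number of rational periodic points of a composition $\psi\circ\phi$ of rational maps over a number field, both with good reduction outside $S$, by $\kappa\deg\phi+\lambda$, where $\deg\phi\geq2$ and $\kappa,\lambda$ depend only on $|S|$. We give a short elementary proof, in which a pigeonhole argument takes the place of the theory of unit equations. The proof also gives the optimal coefficient $\kappa=1$, with $\lambda=3\cdot2^{34|S|}$.
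\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following bound.

\begin{theorem}\label{main}
Let $S$ be a set of $s$ places of a number field $K$ that includes every archimedean place. Suppose that the rational maps $\phi,\psi\colon\PP_1\to\PP_1$ are defined over $K$ and have good reduction outside $S$, and that $\phi$ has degree $d\geq2$. Then
\[
|\Per(\psi\circ\phi,K)|\leq d+3\cdot2^{34s}.
\]
\end{theorem}

This contains the main theorem of Canci and Vishkautsan \cite[Theorem~1]{CV}, which under the same hypotheses gives a bound $\kappa d+\lambda$ with effectively computable positive integers $\kappa,\lambda$ depending only on $s$. As in their result, neither $K$ nor the degree of $\psi$ enters the bound.

Here $\Per(\chi,K)$ is the set of points of $\PP_1(K)$ that are fixed by some iterate $\chi^m$ with $m\geq1$. For a finite place $\pid$, write $R_\pid\subset K$ for its valuation ring. A nonconstant map $\chi$ has \emph{good reduction} at $\pid$ if $\chi=[F:G]$ for binary forms $F,G$ over $R_\pid$, of degree $\deg\chi$, whose resultant is a unit of $R_\pid$. It has good reduction outside $S$ if this holds for every $\pid\notin S$.

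The background is the Uniform Boundedness Conjecture of Morton and Silverman \cite{MS94}. On $\PP_1$ it predicts that the number of $K$-rational points with finite orbit under a map of degree $d\geq2$ is bounded in terms of $d$ and $[K:\QQ]$ alone. Allowing a dependence on $s$, we obtain sharper forms of Corollaries~1 and~2 of \cite{CV}.

\begin{corollary}\label{cor}
Let $K$ and $S$ be as in Theorem~\ref{main}. Let $\phi_1,\dots,\phi_k$ be rational maps over $K$ with good reduction outside $S$ and with degrees between $2$ and $d$. Then each $\phi_i$, and more generally each element of the semigroup that they generate under composition, has at most $d+3\cdot2^{34s}$ periodic points in $\PP_1(K)$.
\end{corollary}

The coefficient of $d$ cannot be lowered. As noted in \cite{CV}, the polynomial $x+(x-1)\cdots(x-d)$ has good reduction at every prime and fixes $d+1$ points of $\PP_1(\QQ)$.

Bounds for the lengths of cycles and finite orbits in terms of bad reduction are due to Narkiewicz \cite{N}, Morton and Silverman \cite{MS94}, and Canci \cite{C}. For maps of a fixed degree, bounds of order $s\log s$ for the number of rational preperiodic points were found by Benedetto \cite{B} for polynomials and by Yap \cite{Y} for rational maps; see the introduction of \cite{Z} for a recent overview. Applied to $\psi\circ\phi$, those bounds depend on the degree of $\psi$.

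The only earlier proof of the Canci--Vishkautsan theorem that we know is the original one. It fixes four periodic points and compares every other periodic point with them. This leads to the Four-Point Lemma of \cite{CV}, which is proved by going through the vanishing subsums of a six-term unit equation and applying the theorems of Beukers and Schlickewei \cite{BS} and of Evertse, Schlickewei and Schmidt \cite{ESS}. The latter rests on the quantitative Subspace Theorem. The resulting constants are $\kappa=3\cdot2^{16s}+13$ and a value of $\lambda$ exceeding $\exp(30^{15}s)$. Troncoso \cite{T} and Canci, Troncoso and Vishkautsan \cite{CTV} treat preperiodic points with similar Diophantine tools.

Our constants come from a pigeonhole argument. If $S$ consists of $r$ archimedean and $t$ finite places, we put
\begin{equation}\label{M}
M=362^{2r}\cdot3^{2t}.
\end{equation}
Since $362^2<2^{17}$, we have $M<2^{17s}$. Thus Theorem~\ref{main} is a consequence of the following estimate.

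\begin{proposition}\label{estimates}
Under the hypotheses of Theorem~\ref{main},
\[
|\Per(\psi\circ\phi,K)|\leq\min\{Md+1,\ d+3M^2\}.
\]
\end{proposition}

We deduce this from a lemma about arbitrary injections between finite subsets of $K$. For $a,a',b,b'\in K$ with $\{a,a'\}\cap\{b,b'\}=\emptyset$, define the \emph{cross-ratio}
\[
[a,a';b,b']=\frac{(a-b)(a'-b')}{(a'-b)(a-b')}\in K^*.
\]
Exchanging $a$ and $a'$ inverts it. Given $X\subset K$, we say that an injective map $f\colon X\to K$ \emph{preserves cross-ratios up to $S$-units} if
\begin{equation}\label{u}
u=\frac{[f(a),f(a');f(b),f(b')]}{[a,a';b,b']}
\end{equation}
is a unit at every $\pid\notin S$, for all such $a,a',b,b'\in X$.

\begin{twoset}
Let $K$ and $S$ be as in Theorem~\ref{main}, and let $M$ be given by \eqref{M}. Let $X\subset K$ be finite, and let $f\colon X\to K$ be an injective map that preserves cross-ratios up to $S$-units. Let $n\geq2$ be an integer, and let $A,B$ be subsets of $X$, not necessarily disjoint, each with at least $Mn$ elements. Then some M\"obius transformation $\mu\in\PGL_2(K)$ agrees with $f$ at $n$ points of $A$ and at two further points of $B$.
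\end{twoset}

The idea is to shrink $A$ and $B$ until they lie far apart at every place of $S$, and their images do too. For $a,a'\in A$ and $b,b'\in B$, the number $u-1$ is then an algebraic integer whose conjugates all have modulus less than $1$, so $u=1$. The linear bound follows because a map of degree $d\geq2$ agrees with a M\"obius transformation at no more than $d+1$ points.

What makes this possible is that good reduction gives information about \emph{every} pair of periodic points, so we are free to choose the points of comparison. The Four-Point Lemma assumes information only about the distances to four given points. We do not reprove that lemma, nor the secondary results of \cite{CV}, such as the bound $d+5$ for maps over $\QQ$ with good reduction everywhere.

Several ingredients are borrowed. Section~\ref{sec:chordal} reproves known facts: Lemma~\ref{nonexp} is \cite[Proposition~5.2]{MS95}, and the equality \eqref{isometry} is the starting point of \cite{CV}. Cross-ratios of periodic points already appear as a source of units in \cite{MS95}. Thinning a set one prime at a time is the method of Erd\H{o}s and Tur\'an \cite{ET} for prime factors of pairwise sums; see \cite{GST,ST} for sums from two sets. The pairs of Section~\ref{sec:separated} are known in computational geometry as semi-separated pairs \cite{V,AH}, and finding them from a smallest set that holds a given number of points is a standard device there (cf.\ \cite{HM}). To our knowledge the Two-Set Lemma and its use here are new. The proof of Theorem~\ref{main} does not rely on any of the cited results.

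\section{The chordal valuation and cross-ratios}\label{sec:chordal}

Let $\pid$ be a finite place of $K$, with valuation $\nu_\pid$. Call homogeneous coordinates \emph{normalized} if both lie in $R_\pid$ and at least one is a unit. For points $P_i=[x_i:y_i]$ of $\PP_1(K)$ in normalized coordinates, the \emph{chordal valuation} is
\[
\delta_\pid(P_1,P_2)=\nu_\pid(x_1y_2-x_2y_1).
\]
Identifying $x\in K$ with $[x:1]$, we have
\[
\delta_\pid(x,y)=\nu_\pid(x-y)-\min\{\nu_\pid(x),0\}-\min\{\nu_\pid(y),0\}.
\]
The minima cancel in a cross-ratio, which gives
\begin{equation}\label{crval}
\nu_\pid([a,a';b,b'])=\delta_\pid(a,b)+\delta_\pid(a',b')-\delta_\pid(a',b)-\delta_\pid(a,b').
\end{equation}

\begin{lemma}\label{nonexp}
If a nonconstant rational map $\chi$ over $K$ has good reduction at $\pid$, then $\delta_\pid(\chi(P_1),\chi(P_2))\geq\delta_\pid(P_1,P_2)$ for all $P_1,P_2\in\PP_1(K)$.
\end{lemma}

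\begin{proof}
Write $\chi=[F:G]$, with forms of degree $e$ over $R_\pid$ whose resultant is a unit, and take normalized coordinates $P_i=[x_i:y_i]$. The reductions of $F$ and $G$ have no common projective zero, so the coordinates $[F(x_i,y_i):G(x_i,y_i)]$ are normalized as well. Now
\[
F(x_1,y_1)G(x_2,y_2)-F(x_2,y_2)G(x_1,y_1)
\]
is an $R_\pid$-linear combination of the elements
\[
(x_1x_2)^j(y_1y_2)^{e-k}\bigl((x_1y_2)^{k-j}-(x_2y_1)^{k-j}\bigr),\qquad 0\leq j<k\leq e,
\]
and each of these is a multiple of $x_1y_2-x_2y_1$ in $R_\pid$.
\end{proof}

\begin{lemma}\label{periodic}
Let $\phi,\psi$ be as in Theorem~\ref{main}, with $\psi$ nonconstant. Let $X$ be a finite subset of $\Per(\psi\circ\phi,K)$ such that neither $X$ nor $\phi(X)$ contains $\infty$. Then $\phi\colon X\to K$ is injective and preserves cross-ratios up to $S$-units.
\end{lemma}

\begin{proof}
Choose $m\geq1$ such that $(\psi\circ\phi)^m$ fixes every point of $X$, and put $\chi=(\psi\circ\phi)^{m-1}\circ\psi$. Then $\chi\circ\phi$ is the identity on $X$, so $\phi$ is injective on $X$. Let $x,y\in X$ and $\pid\notin S$. Applying Lemma~\ref{nonexp} to $\phi$ and then to each factor of $\chi$, we get
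$\delta_\pid(x,y)\leq\delta_\pid(\phi(x),\phi(y))\leq\delta_\pid(x,y)$. Hence
\begin{equation}\label{isometry}
\delta_\pid(\phi(x),\phi(y))=\delta_\pid(x,y),
\end{equation}
and \eqref{crval} gives the assertion about cross-ratios.
\end{proof}

\section{Separated pairs of sets}\label{sec:separated}

For each place $v$ of $K$ fix a corresponding absolute value $|\cdot|_v$. When $v$ is archimedean, we take the usual modulus under an embedding $K\hookrightarrow\CC$. Put
\[
(\theta_v,m_v)=
\begin{cases}
(1/6,\ 362)&\text{if $v$ is archimedean,}\\
(1,\ 3)&\text{if $v$ is finite,}
\end{cases}
\]
so that $M=\prod_{v\in S}m_v^2$. For finite nonempty sets $A,B\subset K$, let $\diam_vA$ be the largest $v$-adic distance between two points of $A$, and let $\dist_v(A,B)$ be the smallest distance from a point of $A$ to a point of $B$. We call $A$ and $B$ \emph{separated at $v$} if they are disjoint and
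\[
\min\{\diam_vA,\ \diam_vB\}\leq\theta_v\dist_v(A,B).
\]
This property persists when $A$ and $B$ are replaced by nonempty subsets.

\begin{lemma}\label{near1}
If $A$ and $B$ are separated at $v$, then for all $a,a'\in A$ and $b,b'\in B$ we have $[a,a';b,b']=(1+\epsilon_1)(1+\epsilon_2)$ for some $\epsilon_1,\epsilon_2\in K$ with $|\epsilon_i|_v\leq\theta_v$.
\end{lemma}

\begin{proof}
We have
\[
[a,a';b,b']
=\Bigl(1+\frac{a-a'}{a'-b}\Bigr)\Bigl(1+\frac{a'-a}{a-b'}\Bigr)
=\Bigl(1+\frac{b'-b}{a-b'}\Bigr)\Bigl(1+\frac{b-b'}{a'-b}\Bigr).
\]
Use the first factorization if $\diam_vA\leq\diam_vB$, and the second otherwise.
\end{proof}

\begin{lemma}\label{separate}
Let $v$ be a place of $K$ and $n\geq2$ an integer. Any two finite sets $A,B\subset K$, each with at least $m_vn$ elements, contain $n$-element subsets $A'\subset A$ and $B'\subset B$ that are separated at $v$.
\end{lemma}

\begin{proof}
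Among all $n$-element sets contained in $A$ or contained in $B$, choose one, $Z$, of least diameter $\rho$. Then $\rho>0$, and by symmetry we may assume $Z\subset A$. By minimality:
\begin{itemize}
\item[$(*)$] a set in which all distances are less than $\rho$ contains fewer than $n$ points of $A$ and fewer than $n$ points of $B$.
\end{itemize}

\smallskip\noindent\textbf{Case 1: $v$ is archimedean.}
Regard $K$ as a subfield of $\CC$. The projections of $Z$ to the real and imaginary axes lie in intervals of length $\rho$. So the points at distance less than $6\rho$ from $Z$ lie in a square of side $13\rho$. Cut it into $19^2=361$ equal squares, each of diameter $13\sqrt2\rho/19<\rho$. By $(*)$, together they contain fewer than $361n$ points of $B$. Hence $B$ has $n$ points at distance at least $6\rho$ from $Z$. Take these as $B'$, and take $A'=Z$.

\smallskip\noindent\textbf{Case 2: $v$ is finite.}
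Starting from the empty set, adjoin the discs $\{x\in K:|x-z|_v<\rho\}$, for $z\in Z$, one at a time. Stop as soon as their union $U$ contains at least $n$ points of $A$ or at least $n$ points of $B$; this must happen, since the discs cover $Z$. By $(*)$ applied to the last disc, $U$ contains fewer than $2n$ points of each of $A$ and $B$. We can therefore take $n$ points of one of the two sets inside $U$, and $n$ points of the other outside $U$. By the ultrametric inequality, two points of $U$ are at distance at most $\rho$, while a point of $U$ and a point outside $U$ are at distance at least $\rho$. So the chosen subsets are separated at $v$.
\end{proof}

\section{Proof of the Two-Set Lemma}

\begin{proof}[Proof of the Two-Set Lemma]
For each $v\in S$ in turn we shrink the current pair of sets twice. First we apply Lemma~\ref{separate} to the two sets. Then we apply it to the images under $f$ of the resulting subsets, and take preimages. Since $f$ is injective, we can start from sets of size exactly $Mn=n\prod_{v\in S}m_v^2$ and divide the size by $m_v$ at each application. A separation, once achieved, survives the later steps. We end with $n$-element sets $A'\subset A$ and $B'\subset B$ such that the pair $A',B'$ and the pair $f(A'),f(B')$ are both separated at every $v\in S$. In particular $A'\cap B'=\emptyset$.

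Let $a,a'\in A'$ and $b,b'\in B'$, and consider the $S$-unit of \eqref{u},
\[
u=[f(a),f(a');f(b),f(b')]\cdot[a',a;b,b'].
\]
By Lemma~\ref{near1}, for each $v\in S$ we can write $u=\prod_{i=1}^4(1+\epsilon_i)$ with $|\epsilon_i|_v\leq\theta_v$. Thus $u$ is integral at the finite places of $S$, as well as outside $S$, and $u-1$ is an algebraic integer. At each archimedean place, expanding the product gives
\[
|u-1|_v\leq(7/6)^4-1<1.
\]
So the norm of $u-1$ is a rational integer of absolute value less than $1$, and therefore $u=1$.

Now fix $a'\in A'$ and distinct $b,b'\in B'$. The functions
\[
g(x)=[x,a';b,b'],\qquad h(y)=[y,f(a');f(b),f(b')]
\]
are M\"obius transformations over $K$, and we have just shown that $h(f(x))=g(x)$ for all $x\in A'$. This also holds at $x=b$, where both sides are $0$, and at $x=b'$, where both are $\infty$. Hence $\mu=h^{-1}\circ g$ agrees with $f$ on $A'\cup\{b,b'\}$.
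\end{proof}

\section{Proofs of the theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{main} and Proposition~\ref{estimates}]
It is enough to prove the proposition. A constant map has one periodic point, so assume that $\psi$ is nonconstant. The map $\psi\circ\phi$ permutes its periodic points, so $\phi$ is injective on them. Hence at most two of them satisfy $P=\infty$ or $\phi(P)=\infty$. Let $X$ be any finite set of the remaining points of $\Per(\psi\circ\phi,K)$. It suffices to show that $|X|+2$ satisfies both bounds.

By Lemma~\ref{periodic}, the Two-Set Lemma applies to $\phi\colon X\to K$. Moreover, for every $\mu\in\PGL_2(K)$ the set
\[
X_\mu=\{x\in X:\phi(x)=\mu(x)\}
\]
consists of fixed points of $\mu^{-1}\circ\phi$, a map of degree $d\geq2$. Therefore
\begin{equation}\label{degree}
|X_\mu|\leq d+1.
\end{equation}

If $|X|\geq Md$, the Two-Set Lemma with $A=B=X$ and $n=d$ gives a $\mu$ with $|X_\mu|\geq d+2$, contrary to \eqref{degree}. So $|X|+2\leq Md+1$. This already proves the theorem of Canci and Vishkautsan, with $\kappa=2^{17s}$ and $\lambda=1$.

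For the second bound we may assume $|X|\geq3M^2$, as $d\geq2$. The Two-Set Lemma with $A=B=X$ and $n=3M$ gives a $\mu$ with $|X_\mu|\geq3M$. Suppose that also $|X\setminus X_\mu|\geq3M$. Then the lemma with $A=X_\mu$, $B=X\setminus X_\mu$ and $n=3$ gives a $\mu'$ that agrees with $\phi$ at three points of $X_\mu$ and at a point of $X\setminus X_\mu$. The first property forces $\mu'=\mu$, which contradicts the second. So $|X\setminus X_\mu|\leq3M-1$, and \eqref{degree} yields
\[
|X|+2\leq d+3M+2\leq d+3M^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
An element of the semigroup has the form $\psi\circ\phi_i$, where $\psi$ is a possibly empty composition of generators. A composition of maps with good reduction at $\pid$ again has good reduction at $\pid$ \cite[Theorem~2.18]{Sil}. So Theorem~\ref{main} applies with $\phi=\phi_i$.
\end{proof}

\begin{thebibliography}{99}

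\bibitem{AH} M.~A. Abam and S. Har-Peled, \emph{New constructions of SSPDs and their applications}, Comput. Geom. \textbf{45} (2012), 200--214.

\bibitem{B} R.~L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem{BS} F. Beukers and H.~P. Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. \textbf{78} (1996), 189--199.

\bibitem{C} J.~K. Canci, \emph{Finite orbits for rational functions}, Indag. Math. (N.S.) \textbf{18} (2007), 203--214.

\bibitem{CTV} J.~K. Canci, S. Troncoso and S. Vishkautsan, \emph{Scarcity of finite orbits for rational functions over a number field}, arXiv:1711.04649.

\bibitem{CV} J.~K. Canci and S. Vishkautsan, \emph{Scarcity of cycles for rational functions over a number field}, Trans. Amer. Math. Soc. \textbf{371} (2019), 335--356; arXiv:1604.03965.

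\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On a problem in the elementary theory of numbers}, Amer. Math. Monthly \textbf{41} (1934), 608--611.

\bibitem{ESS} J.-H. Evertse, H.~P. Schlickewei and W.~M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{GST} K. Gy\H{o}ry, C.~L. Stewart and R. Tijdeman, \emph{On prime factors of sums of integers~I}, Compositio Math. \textbf{59} (1986), 81--88.

\bibitem{HM} S. Har-Peled and M. Mendel, \emph{Fast construction of nets in low-dimensional metrics and their applications}, SIAM J. Comput. \textbf{35} (2006), 1148--1184.

\bibitem{MS94} P. Morton and J.~H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no.~2, 97--110.

\bibitem{MS95} P. Morton and J.~H. Silverman, \emph{Periodic points, multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461} (1995), 81--122.

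\bibitem{N} W. Narkiewicz, \emph{Polynomial cycles in algebraic number fields}, Colloq. Math. \textbf{58} (1989), 151--155.

\bibitem{Sil} J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\bibitem{ST} C.~L. Stewart and R. Tijdeman, \emph{On prime factors of sums of integers~II}, in Diophantine Analysis, London Math. Soc. Lecture Note Ser. 109, Cambridge Univ. Press, 1986, 83--98.

\bibitem{T} S. Troncoso, \emph{Bound for preperiodic points for maps with good reduction}, arXiv:1608.05849.

\bibitem{V} K.~R. Varadarajan, \emph{A divide-and-conquer algorithm for min-cost perfect matching in the plane}, Proc. 39th IEEE Symposium on Foundations of Computer Science, 1998.

\bibitem{Y} J.~W. Yap, \emph{On the number of small points for rational maps}, preprint.

\bibitem{Z} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.

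\end{thebibliography}

\end{document}
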